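\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}

\title{A short proof of the shrinking target theorem for forward compositions of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_n=f_n\circ\dots\circ f_1$, where the $f_n$ are inner functions fixing~0. Benini, Evdoridou, Fagella, Rippon and Stallard proved that almost every boundary orbit of $(F_n)$ hits a shrinking target of arcs $(I_n)$ whenever $\sum(1-|f_n'(0)|)|I_n|=\infty$. Their proof rests on Pommerenke's exponential mixing estimate and Philipp's quantitative Borel--Cantelli lemma.

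We derive the theorem directly from the Schwarz--Pick lemma and the formula for the Poisson kernel, with no mixing estimate, second moment argument or zero--one law. We add a correction term to Lebesgue measure, and show that each missed arc reduces the corrected measure by a definite factor. This also gives an exponential bound for the probability of missing finitely many of the arcs.
\end{abstract}

\section{Introduction}

A shrinking target problem, in the sense of Hill and Velani~\cite{HV}, asks which orbits of a dynamical system enter a given sequence of small sets infinitely often. Here the system is generated by \emph{inner functions}, that is, holomorphic self-maps of the unit disc $\D$ with radial limits of modulus~1 almost everywhere. We use one symbol for an inner function and its boundary map, and call the function \emph{centred} if it fixes~0. The length of $E\subset\partial\D$ is written $|E|$, and $m(E)=|E|/2\pi$.

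\begin{defn}
A \emph{target} is any sequence $(I_n)$ of arcs of $\partial\D$; empty arcs are allowed. An orbit $(F_n(\zeta))$, $\zeta\in\partial\D$, \emph{hits} $(I_n)$ if $F_n(\zeta)\in I_n$ for infinitely many~$n$.
\end{defn}

Fern\'andez, Meli\'an and Pestana \cite[Theorem~2]{FMP} treated the iterates of a centred inner function other than a rotation. They showed that almost every orbit hits a given decreasing sequence of concentric arcs of infinite total length. Benini, Evdoridou, Fagella, Rippon and Stallard found the following extension to forward compositions \cite[Theorem~D]{BEFRS}, together with examples showing that it is sharp. The aim of this paper is to give it an elementary proof.

\begin{thmA}[Benini, Evdoridou, Fagella, Rippon and Stallard]
Suppose that $F_n=f_n\circ\dots\circ f_1$, $n\in\N$, where each $f_n$ is a centred inner function, and put $\mu_n=1-|f_n'(0)|$. If $(I_n)$ is a target with
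\begin{equation}\label{eq:div}
\sum_{n=1}^\infty\mu_n|I_n|=\infty,
\end{equation}
then $(F_n(\zeta))$ hits $(I_n)$ for almost every $\zeta\in\partial\D$.
\end{thmA}

The statement in \cite{BEFRS} also assumes that $|I_n|\to0$, which we shall not need. When $\sup_n|f_n'(0)|<1$, condition \eqref{eq:div} reduces to $\sum|I_n|=\infty$, so Theorem~A contains the uniformly contracting case \cite[Theorem~C]{BEFRS}.

The proof in \cite{BEFRS} has three stages. In the uniformly contracting case, Pommerenke's exponential mixing estimate \cite[Lemma~3]{Pom} controls the correlations between the sets $F_n^{-1}(I_n)$. A Borel--Cantelli lemma of Philipp \cite[Theorem~3]{Philipp} then gives full measure. Finally, the general case is reduced to the uniform one by grouping the maps into blocks. Later, Bennett~\cite{Bennett} carried the first two stages over to general uniformly mixing systems, and Evdoridou, Fagella, Rippon and Stallard~\cite{EFRS} extended Pommerenke's estimate to non-uniform contraction.

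We replace all three stages by an induction on the set of points that miss the arcs. It gives the following inequality, which implies Theorem~A at once and which we have not found in the literature.

\begin{thmB}
Let $F_n$ and $\mu_n$ be as in Theorem~A. Then, for every target $(I_n)$ and all $1\le M\le N$,
\begin{equation}\label{eq:product}
m\bigl(\{\zeta\in\partial\D: F_n(\zeta)\notin I_n\text{ for }M\le n\le N\}\bigr)\le\prod_{n=M}^N\Bigl(1-\frac{\mu_n}{18}\,m(I_n)\Bigr).
\end{equation}
\end{thmB}

Apart from the value of the constant, the coefficient $\mu_n/18$ is best possible; see Example~\ref{ex:sharp}.

The idea is as follows. Deleting an arc from a set $E$ need not reduce $m(E)$, because $E$ may already have a gap there. But a set with a gap is unevenly distributed, and pulling back by a centred inner function reduces unevenness. We therefore measure unevenness by a number $D(E)$ and follow the sum $m(E)+D(E)$. This sum cannot increase when an arc is deleted, and it decreases by a definite factor at the next pullback.

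Several ingredients have a history. Transferring contraction in $\D$ to the boundary by means of harmonic measure is Pommerenke's idea~\cite{Pom}. Bounds for $|F_n(z)|$ involving a power of $1/(1-|z|)$ appear in \cite[Lemma~2]{Pom} and \cite[Theorem~B]{EFRS}; our Lemma~\ref{lem:Schwarz} is a one-step bound of this kind, and starts from the same classical inequality as~\cite{EFRS}. The contraction of $D$ is an elementary relative of the spectral gap for composition operators on weighted spaces, which Ivrii and Urba\'nski~\cite{IU} apply to inner functions. Tracking a regularity bound while repeatedly removing a hole is a familiar method for open dynamical systems; see~\cite{LM}, for example. Our contribution is the monotone quantity $m+D$, together with the estimate for sets with a gap in Lemma~\ref{lem:V}.

The principal application of Theorem~A in \cite{BEFRS} concerns inner functions that need not be centred. It extends the recurrent half of a dichotomy of Aaronson~\cite{Aaronson} and of Doering and Ma\~n\'e~\cite{DM} to forward compositions \cite[Theorem~F]{BEFRS}. We include the deduction, so that this result too has a self-contained proof.

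\begin{thmC}[Benini, Evdoridou, Fagella, Rippon and Stallard]
Suppose that $F_n=f_n\circ\dots\circ f_1$, $n\in\N$, where each $f_n$ is an inner function. Put $a_0=0$, $a_n=F_n(0)$ and
\[
\mu_n=1-\frac{(1-|a_{n-1}|^2)\,|f_n'(a_{n-1})|}{1-|a_n|^2}.
\]
If $\sum_{n=1}^\infty\mu_n(1-|a_n|)=\infty$, then almost every boundary orbit $(F_n(\zeta))$ is dense in $\partial\D$, and the Denjoy--Wolff set $\{\zeta\in\partial\D:|F_n(\zeta)-a_n|\to0\}$ has measure~0.
\end{thmC}

Section~\ref{sec:prelim} contains two classical lemmas, with proofs. Theorems~A and~B are proved in Section~\ref{sec:AB} and Theorem~C in Section~\ref{sec:C}. Section~\ref{sec:ex} gives the example.

\section{Preliminary lemmas}\label{sec:prelim}

All subsets of $\partial\D$ below are Borel sets. For $z\in\D$, the harmonic measure of $E\subset\partial\D$ is
\[
\omega(z,E)=\int_EP(z,\zeta)\,dm(\zeta),\quad\text{where }P(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},
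\]
so $\omega(0,E)=m(E)$. We give an inner function the value~1 on the null set where it has no radial limit of modulus~1, so that it maps all of $\partial\D$ into $\partial\D$.

\begin{lem}[L\"owner's lemma]\label{lem:Lowner}
If $f$ is inner, then $\omega(z,f^{-1}(E))=\omega(f(z),E)$ for all $z\in\D$ and $E\subset\partial\D$. In particular, $m(f^{-1}(E))=m(E)$ if $f$ is centred.
\end{lem}

\begin{proof}
Extend a continuous function $u$ on $\partial\D$ harmonically to $\D$. For $0<r<1$ we have $u(f(rz))=\int u(f(r\zeta))P(z,\zeta)\,dm(\zeta)$. Letting $r\to1$, we find by bounded convergence that the measures $\omega(f(z),\cdot)$ and $\omega(z,f^{-1}(\cdot))$ give $u$ the same integral. Hence they are equal.
\end{proof}

If $g$ is also inner, then Lemma~\ref{lem:Lowner} shows that the Poisson integral of $\zeta\mapsto g(f(\zeta))$ is $g\circ f$. So, by Fatou's theorem, $g\circ f$ is inner and its boundary map agrees almost everywhere with the composition of the two boundary maps. As usual, we do not distinguish between these.

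The second lemma concerns the weight
\[
w(z)=\frac{2|z|}{1-|z|},\quad z\in\D.
\]

\begin{lem}[Weighted Schwarz lemma]\label{lem:Schwarz}
If $f:\D\to\D$ is holomorphic, $f(0)=0$ and $\mu=1-|f'(0)|$, then $w(f(z))\le(1-\mu/2)\,w(z)$ for $z\in\D$.
\end{lem}

\begin{proof}
Put $r=|z|$ and $\lambda=|f'(0)|$. The Schwarz--Pick lemma, applied to $f(z)/z$, gives $|f(z)|\le r(r+\lambda)/(1+\lambda r)$; this is trivial if $f$ is a rotation. Therefore
\[
w(f(z))\le\frac{2r(r+\lambda)}{1-r^2}=\Bigl(1-\frac{\mu}{1+r}\Bigr)w(z)\le\Bigl(1-\frac\mu2\Bigr)w(z).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~A and~B}\label{sec:AB}

For $E\subset\partial\D$, let $D(E)$ be the least non-negative constant such that
\begin{equation}\label{eq:D}
|\omega(z,E)-m(E)|\le D(E)\,w(z),\quad\text{for all }z\in\D,
\end{equation}
and put
\[
V(E)=m(E)+D(E).
\]
Such a constant exists, and $D(E)\le m(E)$, because
\[
1-w(z)\le\frac{1-|z|}{1+|z|}\le P(z,\zeta)\le\frac{1+|z|}{1-|z|}=1+w(z).
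\]
Note also that $D(\partial\D)=0$, so $V(\partial\D)=1$.

\begin{lem}\label{lem:V}
Let $E\subset\partial\D$.
\begin{itemize}
\item[\rm(a)] If $A\subset E$, then $V(A)\le V(E)$.
\item[\rm(b)] If $f$ is a centred inner function and $\mu=1-|f'(0)|$, then $V(f^{-1}(E))\le V(E)-\frac12\mu D(E)$.
\item[\rm(c)] If $E$ is disjoint from an arc $I$, then $D(E)\ge\frac19m(I)V(E)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\omega(z,\cdot)-m$ is additive, the triangle inequality gives
\[
D(A)\le D(E)+D(E\setminus A)\le D(E)+m(E)-m(A).
\]

(b) By Lemmas~\ref{lem:Lowner} and~\ref{lem:Schwarz}, we have $m(f^{-1}(E))=m(E)$ and
\[
|\omega(z,f^{-1}(E))-m(E)|=|\omega(f(z),E)-m(E)|\le D(E)\,w(f(z))\le(1-\mu/2)D(E)\,w(z).
\]
Thus $D(f^{-1}(E))\le(1-\mu/2)D(E)$, as required.

(c) We may assume that $\ell=m(I)>0$ and, after a rotation, that the midpoint of $I$ is~1. We compare the harmonic measure of $E$ at two points of the radius ending at~1. For $0<t\le1$, the point $z_t=(1-t)/(1+t)$ satisfies
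\[
w(z_t)=\frac1t-1\quad\text{and}\quad P(z_t,e^{i\theta})=\frac{t}{\sin^2(\theta/2)+t^2\cos^2(\theta/2)}.
\]
If $e^{i\theta}\in E$, where $|\theta|\le\pi$, then $|\sin(\theta/2)|\ge|\theta|/\pi\ge\ell$, so
\[
2P(z_{\ell/4},e^{i\theta})\le\frac{\ell}{2\sin^2(\theta/2)}\le P(z_\ell,e^{i\theta}).
\]
Integrating over $E$ and using \eqref{eq:D} at both points, we obtain
\[
2m(E)-2\Bigl(\frac4\ell-1\Bigr)D(E)\le2\omega(z_{\ell/4},E)\le\omega(z_\ell,E)\le m(E)+\Bigl(\frac1\ell-1\Bigr)D(E).
\]
Hence $m(E)\le(9/\ell-3)D(E)$, and so $V(E)\le9D(E)/\ell$.
\end{proof}

Theorem~B bounds the measure of the set of points that miss $I_M,\dots,I_N$. We build this set backwards, one map at a time.

\begin{proof}[Proof of Theorem~B]
By replacing $I_n$ with the empty arc for $n<M$, we may assume that $M=1$. Define
\[
E_N=\partial\D\quad\text{and}\quad E_{n-1}=f_n^{-1}(E_n\setminus I_n),\quad\text{for }n=N,\dots,1,
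\]
so that $E_0$ is the set in \eqref{eq:product}. Parts~(b) and~(c) of Lemma~\ref{lem:V}, applied to $E_n\setminus I_n$, followed by part~(a), give
\[
V(E_{n-1})\le\Bigl(1-\frac{\mu_n}{18}\,m(I_n)\Bigr)V(E_n\setminus I_n)\le\Bigl(1-\frac{\mu_n}{18}\,m(I_n)\Bigr)V(E_n).
\]
Since $m(E_0)\le V(E_0)$ and $V(E_N)=1$, this proves \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Fix $M$. By \eqref{eq:div}, the product in \eqref{eq:product} tends to~0 as $N\to\infty$, so the set $\{\zeta:F_n(\zeta)\notin I_n\text{ for all }n\ge M\}$ has measure~0. The union of these sets over $M\in\N$ is the set of points whose orbits fail to hit $(I_n)$.
\end{proof}

\begin{rem}
A variant of Theorem~A is given in \cite[Theorem~4.1(a)]{BEFRS}. Suppose that $\sum\mu_n=\infty$, and choose indices $j_k$ with $k\le\mu_1+\dots+\mu_{j_k}<k+1$. Then the conclusion of Theorem~A holds provided that $\sum_k|I_{j_k}|=\infty$. This follows from Theorem~A by the grouping used in~\cite{BEFRS}. Indeed, the sum of the $\mu_n$ over $j_k<n\le j_{k+2}$ exceeds~1, so the derivative of $f_{j_{k+2}}\circ\dots\circ f_{j_k+1}$ at~0 has modulus at most $1/e$. Hence Theorem~A applies to at least one of the forward composition sequences $(F_{j_{2k}})$ and $(F_{j_{2k-1}})$, with the corresponding arcs as target.
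\end{rem}

\begin{rem}
In the uniformly contracting case, the method of \cite{BEFRS} also yields an asymptotic formula for the number of hits up to time~$N$, as Bennett~\cite{Bennett} points out. That formula is not part of Theorem~A, and we do not reprove it.
\end{rem}

\section{Proof of Theorem~C}\label{sec:C}

Theorem~C allows the orbit $a_n=F_n(0)$ to move. We bring it back to the origin by the change of coordinates used in \cite[Section~5]{BEFRS}.

\begin{proof}[Proof of Theorem~C]
Put $T_n(z)=(z+a_n)/(1+\overline{a_n}z)$ and $g_n=T_n^{-1}\circ f_n\circ T_{n-1}$. Each $g_n$ is a centred inner function, $|g_n'(0)|=1-\mu_n$ by the chain rule, and $g_n\circ\dots\circ g_1=T_n^{-1}\circ F_n$.

Let $(I_n)$ be a target whose arcs all have the same positive length. By Lemma~\ref{lem:Lowner}, the arcs $J_n=T_n^{-1}(I_n)$ satisfy
\[
m(J_n)=\omega(a_n,I_n)\ge\tfrac12(1-|a_n|)\,m(I_n),
\]
so $\sum\mu_n|J_n|=\infty$. Theorem~A, applied to $(g_n)$ and $(J_n)$, now shows that $(F_n(\zeta))$ hits $(I_n)$ for almost every~$\zeta$.

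First take $I_n=I$ for all $n$, and let $I$ run through a countable base of open arcs. This shows that almost every orbit is dense. Next take $I_n$ to be a semicircle on which $\operatorname{Re}(\overline{a_n}\xi)\le0$. Then $|\xi-a_n|\ge1$ for $\xi\in I_n$, so for almost every $\zeta$ we have $|F_n(\zeta)-a_n|\ge1$ infinitely often.
\end{proof}

\section{An example}\label{sec:ex}

The Blaschke products used in \cite[Section~6]{BEFRS} to show that \eqref{eq:div} is sharp also show, by essentially the same argument, that \eqref{eq:product} has the correct dependence on~$\mu_n$.

\begin{ex}[Sharpness of Theorem~B]\label{ex:sharp}
Let $0<\mu\le1$ and $\lambda=1-\mu$, and let every $f_n$ be the function
\[
b(z)=z\,\frac{z+\lambda}{1+\lambda z}.
\]
If \eqref{eq:product} holds for all targets and all $M\le N$ with a constant $\kappa$ in place of $\mu_n/18$, then $\kappa\le\mu/2$.
\end{ex}

\begin{proof}
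Let every $I_n$ be the arc $I$ with midpoint~1 and $m(I)=\ell$, where $\ell$ is small. Since $b(1)=1$ and $1/b'(1)=1-\mu/2$, the component of $b^{-1}(I)$ containing~1 lies in $I$ and has measure $(1-\mu/2)\ell+o(\ell)$ as $\ell\to0$. By Lemma~\ref{lem:Lowner}, the set $K=b^{-1}(I)\setminus I$ therefore satisfies $m(K)\le\mu\ell/2+o(\ell)$.

An orbit $(F_n(\zeta))$ whose first visit to $I$ occurs at time $n\ge2$ lies in $K$ at time $n-1$. Since $b$ preserves $m$, the assumed inequality gives
\[
1-(1-\kappa\ell)^N\le m\Bigl(\bigcup_{n=1}^NF_n^{-1}(I)\Bigr)\le\ell+(N-1)\,m(K).
\]
Dividing by $\ell$ and letting $\ell\to0$, we obtain $N\kappa\le1+(N-1)\mu/2$. Now let $N\to\infty$.
\end{proof}

\end{document}
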